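# The Relativistic Quantum Stationary Hamilton-Jacobi Equation for Spin 1/2 in Three Dimensions and Arbitrary Static Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djama derived two quantum stationary Hamilton-Jacobi equations from the one-dimensional Dirac equation and solved them by ratios of wave functions. We extend this result to the four-component Dirac equation in three dimensions, with arbitrary smooth static electric and magnetic fields and no separation of variables. The two reduced actions become quaternion-valued functions. They satisfy an exact first-order determinant equation, together with transport equations from which the amplitude and, at regular points, the spin are eliminated. We give the general solution and prove that every stationary state has a solution which is smooth on the whole domain. We also prove that every classical action is locally, in the allowed region, a limit of exact solutions.

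## 1- Introduction

In the approach of Floyd [1] and of Faraggi and Matone [2], a one-dimensional stationary state is described by a reduced action $S_0$, where $\tan(S_0/\hbar)$ is the ratio of two real solutions of the wave equation. The amplitude can be eliminated. What remains is a closed third-order equation, the Quantum Stationary Hamilton-Jacobi Equation (QSHJE), which is invariant under Möbius transformations of the ratio.

Djama [3] applied this method to the one-dimensional Dirac equation. With
$$
a=\frac{E-V+m_0c^2}{c},\qquad b=\frac{E-V-m_0c^2}{c},\tag{1}
$$
his first equation is
$$
S_0'^{\,2}+\frac{\hbar^2}{2}\{S_0,x\}+\hbar^2|a|^{1/2}\big(|a|^{-1/2}\big)''=ab .\tag{2}
$$
Here $\{f,x\}=f'''/f'-\frac32(f''/f')^2$, which is opposite in sign to the convention of [3]. His second equation, for an action $Z_0$, follows by exchanging $a$ and $b$. These equations contain no magnetic field and are singular where $a$ or $b$ vanishes.

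In three dimensions, the spinless QSHJE was derived by Bertoldi, Faraggi and Matone [4] and solved by Bouda and Mohamed Meziane [5]. It keeps the amplitude as an independent unknown. Djama [6] eliminated the amplitude for separable potentials. For spin 1/2, exact Hamilton-Jacobi equations come from the polar form of a single spinor; see Takabayasi [7], Rodrigues and Wainer [8], and Fabbri [9]. There the density, chiral angle, velocity and spin remain unknowns, and the scalar and pseudoscalar bilinears must not vanish together. To our knowledge, no closed Möbius-covariant equation for the actions alone has been given for the Dirac equation in a general three-dimensional field.

We construct such an equation and solve it. Three ideas are borrowed. The polar form already reads the gradient of the amplitude off the Dirac equation [7, 9]. Quotients of quaternionic solutions are basic to the theory of conformal surfaces [10]. Zeros of solutions of elliptic equations have been avoided by dimension counts in [11, 12].

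In Sec. 2 we derive the equations and recover Eq. (2). In Sec. 3 we give the general solution, prove global existence, and establish the classical limit. In Sec. 4 we discuss the results and the non-relativistic case.

## 2- The QSHJE for spin 1/2 in three dimensions

Let $\Omega\subset\mathbb R^3$ be open and connected, for instance all space with the nuclei removed. Let $V$ and $A=(A_1,A_2,A_3)$ be smooth real potentials on $\Omega$, with the charge and $1/c$ absorbed in $A$. The energy $E$ is any real number.

We use the standard quaternionic notation for spinors. Represent the units $e_k$ of the quaternions $\mathbb H$ by $-i\sigma_k$, and identify $q\in\mathbb H$ with the Pauli spinor $q\binom10$. Multiplication of a spinor by $i$ is then right multiplication by $\iota=-e_3$. A vector $v$ is identified with $\sum v_ke_k$. Put
$$
D_k\theta=\hbar\,\partial_k\theta-A_k\,\theta\iota,\qquad \mathcal D=\sum_k e_kD_k .\tag{3}
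$$
Thus $\mathcal D=\sigma\cdot\pi$ with $\pi=-i\hbar\nabla-A$. The Dirac equation for $\psi=(\theta,\phi)\in\mathbb H^2$ is
$$
\mathcal D\theta=a\phi,\qquad \mathcal D\phi=b\theta .\tag{4}
$$

Let $\tilde\psi=(\tilde\theta,\tilde\phi)$ be a second solution with the same energy, whose two components do not vanish. We call it a *companion* of $\psi$, and define $w$ and $z$ by
$$
\theta=\tilde\theta\,w,\qquad \phi=\tilde\phi\,z .\tag{5}
$$
These quaternions replace $\tan(S_0/\hbar)$ and $\tan(Z_0/\hbar)$. Their covariant derivative is
$$
D_kw=\hbar\,\partial_kw-A_k(w\iota-\iota w),\quad\text{so that}\quad D_k(\tilde\theta w)=(D_k\tilde\theta)w+\tilde\theta D_kw,\tag{6}
$$
and likewise for $z$. At each point define a real-linear map of $\mathbb H^2=\mathbb R^8$ by
$$
K(\xi,\eta)=\Big(\sum_ke_k\xi\,D_kw-a\eta(z-w),\ \ \sum_ke_k\eta\,D_kz-b\xi(w-z)\Big).\tag{7}
$$
For arbitrary functions related by Eq. (5), the product rule (6) gives
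$$
\big(\mathcal D\theta-a\phi,\ \mathcal D\phi-b\theta\big)=\big((\mathcal D\tilde\theta-a\tilde\phi)w,\ (\mathcal D\tilde\phi-b\tilde\theta)z\big)+K(\tilde\theta,\tilde\phi).\tag{8}
$$

Write $\tilde\psi=R\,(\xi,\eta)$ with a real amplitude $R>0$. We call $(\xi,\eta)$ the *polarization*. Since $\psi$ and $\tilde\psi$ both solve Eq. (4), Eq. (8) yields
$$
K(\xi,\eta)=0,\qquad\text{and hence}\qquad \det K=0 .\tag{9}
$$

The determinant has a simple form where $w\ne z$. Define the quaternionic momenta and two real $4\times4$ matrices by
$$
\Pi_k^+=(D_kw)(z-w)^{-1},\qquad \Pi_k^-=(D_kz)(w-z)^{-1},\qquad L_\pm\xi=\sum_ke_k\,\xi\,\Pi_k^\pm .\tag{10}
$$
The components of $K(\xi,\eta)$ are $(L_+\xi-a\eta)(z-w)$ and $(L_-\eta-b\xi)(w-z)$. Therefore $\det K=|z-w|^8\det(L_-L_+-ab)$, and we obtain
$$
\boxed{\ \det\Big[c^2L_-L_+-(E-V)^2+m_0^2c^4\Big]=0\ }\tag{11}
$$
This exact equation is of first order and contains neither the amplitude nor the spin.

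It remains to impose Eq. (4) on the companion. Set
$$
G_+=(a\eta-\mathcal D\xi)\,\xi^{-1},\qquad G_-=(b\xi-\mathcal D\eta)\,\eta^{-1}.\tag{12}
$$
We have $\mathcal D(R\xi)=R\,[\hbar(\nabla\ln R)\xi+\mathcal D\xi]$, and similarly for $\eta$. So $\tilde\psi$ solves Eq. (4) exactly when $G_+=G_-=\hbar\nabla\ln R$. Eliminating $R$ gives the transport equations
$$
\boxed{\ G_+=G_-,\qquad \operatorname{Re}G_+=0,\qquad \operatorname{curl}G_+=0\ }\tag{13}
$$

**We call Eqs. (9) and (13) the QSHJE for spin 1/2.** A solution is a smooth pair $(w,z)$ for which they hold with a smooth polarization whose two components do not vanish. Multiplying the polarization by a real function $f\neq0$ changes $G_\pm$ by $-\hbar\nabla f/f$, so only its direction matters.

Call a point *regular* if $K$ has rank 7 there. Near such a point, a nonzero column of the adjugate matrix of $K$ spans the kernel. Its entries are polynomials in $a,b,w,z,D_kw,D_kz$. Inserting this column in Eq. (13) gives, with $\det K=0$, **a closed system of order at most three for $w$ and $z$ alone**. Sec. 3 shows that regularity is the generic case.

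We now recover the one-dimensional result. Take $A=0$ and $V=V(x)$, on an interval where $ab\neq0$. Let $w\ne z$ be real functions of $x$, and let $(\xi,\eta)=(1,se_1)$ with $s(x)$ real. Eqs. (9) and (13) become
$$
\hbar w'=as(z-w),\qquad \hbar sz'=b(z-w),\qquad \hbar s'+as^2+b=0 .\tag{14}
$$
Define $R$ by $\hbar R'=asR$. Then both $(f,g)=(R,Rs)$ and $(Rw,Rsz)$ solve $\hbar f'=ag$, $\hbar g'=-bf$. The substitution $f=|a|^{1/2}v$ gives
$$
\hbar^2v''+\big[ab-\hbar^2|a|^{1/2}(|a|^{-1/2})''\big]v=0 .
$$
Since $w$ is a ratio of two solutions, $\frac{\hbar^2}{2}\{w,x\}$ equals the bracket. With $w=\tan(S_0/\hbar)$ this is Eq. (2). The same argument for $z=\tan(Z_0/\hbar)$ gives Djama's second equation.

The first two relations in Eq. (14) also give $\hbar^2w'z'=ab(z-w)^2$, that is,
$$
S_0'\,Z_0'=ab\,\sin^2\frac{S_0-Z_0}{\hbar}.\tag{15}
$$
This is the one-dimensional form of Eq. (11). In geometry it is the relation defining a Darboux pair of curves [13].

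In this example, right multiplication of $(\xi,\eta)$ by a constant unit quaternion rotates the spin and leaves $w,z$ unchanged. Thus $S_0$ and $Z_0$ belong to the upper and lower components of the spinor, and not to the two spin projections as proposed in [3]. The same freedom shows that these special solutions are not regular, which is why we keep the polarization in the definition.

## 3- The solutions of the QSHJE

### The general solution

**Proposition 1.** *On a simply connected domain, the solutions of the QSHJE are exactly the pairs*
$$
w=\tilde\theta^{-1}\theta,\qquad z=\tilde\phi^{-1}\phi,\tag{16}
$$
*where $(\theta,\phi)$ and $(\tilde\theta,\tilde\phi)$ solve Eq. (4) and $\tilde\theta,\tilde\phi$ vanish nowhere.*

*Proof.* Sec. 2 shows that Eq. (16) gives a solution, on any domain. Conversely, Eq. (13) says that $G_+$ is a curl-free vector field, so $G_+=G_-=\hbar\nabla\ln R$ for some $R>0$. Then $R(\xi,\eta)$ solves Eq. (4). By Eqs. (8) and (9), so does $R(\xi w,\eta z)$. ∎

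Replacing $(\psi,\tilde\psi)$ by $(\psi\mu_1+\tilde\psi\mu_2,\ \psi\mu_3+\tilde\psi\mu_4)$ shows that the QSHJE is invariant under
$$
w\mapsto(w\mu_3+\mu_4)^{-1}(w\mu_1+\mu_2),\qquad z\mapsto(z\mu_3+\mu_4)^{-1}(z\mu_1+\mu_2),\tag{17}
$$
wherever the denominators are nonzero. The constants $\mu_j$ lie in $\mathbb R+\mathbb R\iota$. When $A=0$ they may be arbitrary quaternions.

### Global solutions for every state

Proposition 1 does not say that a given state has a companion, or that regular points occur. We now prove both. The underlying reason is that the vanishing of a quaternion imposes four conditions, while space has three dimensions.

**Proposition 2.** *Let $\psi=(\theta,\phi)\not\equiv0$ solve Eq. (4) on $\Omega$. Among the solutions on $\Omega$ with the same energy, there is a $C^\infty$-dense set of $\tilde\psi$ with the following properties.*

*(i) The components $\tilde\theta$ and $\tilde\phi$ vanish nowhere. Hence $w$ and $z$ are smooth and solve the QSHJE on all of $\Omega$, including the nodes of $\psi$ and the surfaces $ab=0$.*

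*(ii) One has $w=z$ only at the zeros of $\psi$. Away from these zeros, $\Pi^+\ne0$ wherever $a\ne0$, and $\Pi^-\neq0$ wherever $b\neq0$.*

*(iii) Every point of $\Omega^*=\{\theta\ne0,\ \phi\ne0,\ ab\ne0\}$ is regular, except on a countable union of smooth curves.*

*(iv) If $ab$ does not vanish identically on any open set, then $\Omega^*$ is dense, and $(w,z)$ determines $(\psi,\tilde\psi)$ up to one real constant factor.*

Write the Dirac equation as $P\psi=0$, where $P$ is the Dirac Hamiltonian minus $E$. It is elliptic and formally self-adjoint. We use two classical theorems.

- *Unique continuation* (Aronszajn [14]). On a connected open set, a solution of $P\psi=0$ that vanishes on a nonempty open subset vanishes identically. The theorem applies because the principal part of $P^2$ is a multiple of the Laplacian.
- *Solvability* (Malgrange [15]). On a connected noncompact manifold, an elliptic operator with smooth coefficients whose transpose has this unique continuation property maps $C^\infty$ onto $C^\infty$.

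Let $J_x$ be the space of values and first derivatives at $x$ that satisfy Eq. (4) at that point. Its real dimension is $8+24-8=24$. In $J_x$ the value of the spinor is arbitrary. For a fixed value, the derivatives $D_k$ of each component can be changed independently by any $\delta_k\in\mathbb H$ with $\sum e_k\delta_k=0$.

**Lemma.** *Every element of $J_x$ is attained by a solution defined on all of $\Omega$.*

*Proof.* Let $\ell$ be a linear functional of the value and first derivatives at $x$ that vanishes on all solutions. It suffices to show that $\ell$ vanishes on $J_x$.

Since $P$ is onto, the open mapping theorem gives $\ell=u\circ P$ for a compactly supported distribution $u$. On the connected set $\Omega\setminus\{x\}$ we have $Pu=0$, so $u$ is smooth there. It vanishes on an open subset, and hence on all of $\Omega\setminus\{x\}$.

Thus $u$ is a finite combination of derivatives of $\delta_x$. The symbol of $P$ is invertible, so the order of $u\circ P$ exceeds that of $u$ by exactly one. Therefore $u$ has order zero, and $\ell$ is a combination of the equations that define $J_x$. ∎

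*Proof of Proposition 2.* By the Lemma, each point has a neighbourhood $U$ and 24 global solutions that give a basis of $J_x$ for every $x\in U$. Cover $\Omega$ by countably many such neighbourhoods, and list all these solutions as $\psi_1,\psi_2,\dots$. Rescale them so that $\sum\psi_j$ converges absolutely in $C^\infty(\Omega)$. For any solution $\psi_0$ and any $\varepsilon>0$, put
$$
\tilde\psi_t=\psi_0+\varepsilon\sum_jt_j\psi_j,\qquad t\in[-1,1]^{\mathbb N}.\tag{18}
$$

We show that almost every $t$, for the product of uniform measures, has the stated properties. This implies density. The exceptional sets below are projections of $\sigma$-compact sets, so they are measurable. By Fubini's theorem we may work in one $U$ and freeze all parameters except its own 24. Then $t\in\mathbb R^{24}$ parametrizes $J_x$ affinely and bijectively, for each $x\in U$.

(i) The set $\{(x,t):\tilde\theta_t(x)=0\}$ is a submanifold of dimension $3+24-4=23$. Its projection to $\mathbb R^{24}$ has measure zero. The same holds for $\tilde\phi_t$.

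(ii) If $\psi(x)\ne0$ and $w=z$ at $x$, then $\tilde\psi_t(x)\in\psi(x)\mathbb H$. This condition also has codimension four, so the same count excludes it. The statement on the momenta follows from $L_+\tilde\theta=a\tilde\phi$ and $L_-\tilde\phi=b\tilde\theta$.

(iii) Consider the open set $O$ of pairs $(x,t)$ with $x\in U\cap\Omega^*$, $\tilde\theta\neq0$, $\tilde\phi\ne0$ and $w\ne z$. On $O$ define
$$
X_k=\tilde\theta\,(D_kw)\,[\tilde\phi(z-w)]^{-1},\qquad Y_k=\tilde\phi\,(D_kz)\,[\tilde\theta(w-z)]^{-1}.
$$
The equation $K(\alpha\tilde\theta,\beta\tilde\phi)=0$ is equivalent to
$$
F(\alpha,\beta):=\Big(\sum_ke_k\alpha X_k-a\beta,\ \ \sum_ke_k\beta Y_k-b\alpha\Big)=0 .\tag{19}
$$
We know that $F(1,1)=0$. So a point fails to be regular exactly when $F$ has a zero on the sphere $S^6$ of unit vectors orthogonal to $(1,1)$.

At such a zero, $\alpha$ is not real. Otherwise, subtracting $\alpha(1,1)$ would give $a(\beta-\alpha)=0$, and $(\alpha,\beta)$ would be a real multiple of $(1,1)$. Likewise $\beta$ is not real, because $b\ne0$.

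Now vary $t$ so that $\tilde\psi(x)$ stays fixed and $D_k\tilde\theta$ changes by $\delta_k$. From $\tilde\theta D_kw=D_k\theta-(D_k\tilde\theta)w$ we get
$$
\delta X_k=-\delta_k\,w\,[\tilde\phi(z-w)]^{-1}.
$$
Since $w\ne0$ on $\Omega^*$, every variation with $\sum e_k\,\delta X_k=0$ can be realized.

Write $\alpha=\alpha_0+\sum\alpha_ke_k$, and choose indices $j\ne l$ in $\{1,2,3\}$ with $\alpha_j\ne0$. For $q\in\mathbb H$, take $\delta X_j=e_jq$, $\delta X_l=-e_lq$, and the third variation zero. The first component of $F$ changes by
$$
(e_j\alpha e_j-e_l\alpha e_l)\,q=2(\alpha_le_l-\alpha_je_j)\,q,
$$
which is an arbitrary quaternion. Varying $D_k\tilde\phi$ changes the second component independently in the same way.

Hence $0$ is a regular value of $F:O\times S^6\to\mathbb R^8$. By Sard's theorem, for almost every $t$ the zero set of $F$ at that $t$ is empty or a manifold of dimension $3+6-8=1$. Its projection to $U$ is a countable union of smooth curves.

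(iv) Suppose $\theta$ or $\phi$ vanished on an open subset of $\{ab\ne0\}$. Eq. (4) would make both vanish there, contradicting unique continuation. So $\Omega^*$ is dense, and regular points exist by (iii).

Let another pair of solutions have the same ratios. Near a regular point its companion lies in the kernel of $K$, so it equals $f\tilde\psi$ with $f$ real. Eq. (4) gives $(\nabla f)\tilde\theta=0$, so $f$ is constant. Unique continuation extends this equality to $\Omega$, and Eq. (5) gives the same factor for $\psi$. ∎

At a regular point we have $\psi=R(\xi w,\eta z)$, where $R$ is real and $(\xi,\eta)$ is a column of the adjugate of $K$. The factor $R$ cancels in any quotient of bilinears. Consequently, **the Dirac velocity $c\,\psi^\dagger\vec\alpha\psi/\psi^\dagger\psi$ and the spin $\psi^\dagger\vec\Sigma\psi/\psi^\dagger\psi$ are rational functions of $a,b,w,z,D_kw,D_kz$**, wherever $\psi\neq0$ at a regular point. This is the counterpart of the classical rule that gives the velocity from the gradient of the action.

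### The classical limit

The ratios oscillate as $\hbar\to0$, so the limit cannot be taken by dropping terms. We construct exact solutions that have the required limit. Put $\jmath=e_1$, which anticommutes with $\iota$.

**Proposition 3.** *Suppose $a(x_0)>0$ and $b(x_0)>0$. Let $S$ be a smooth solution near $x_0$ of the classical equation*
$$
|p|^2=ab,\qquad p=\nabla S-A .\tag{20}
$$
*There is a ball around $x_0$ on which, for all small $\hbar$, the QSHJE has an exact solution satisfying, uniformly,*
$$
w=\jmath\,e^{2\iota S/\hbar}+O(\hbar),\qquad z=-\jmath\,e^{2\iota S/\hbar}+O(\hbar),\qquad \Pi_k^\pm=p_k\iota+O(\hbar).\tag{21}
$$
*In particular $L_-L_+\to|p|^2$, and Eq. (11) tends to Eq. (20) in the form $(|p|^2-ab)^4=0$.*

*Proof.* Near $x_0$, Eq. (4) is equivalent to $\mathcal L\theta=0$ and $\phi=a^{-1}\mathcal D\theta$, where $\mathcal L=\mathcal Da^{-1}\mathcal D-b$. Put $\partial=\sum e_k\partial_k$. Using Eq. (20), we find
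$$
\mathcal L\big(ue^{\iota S/\hbar}\big)=\big[\hbar\,(Tu)\iota+\hbar^2\partial(a^{-1}\partial u)\big]e^{\iota S/\hbar},\qquad Tu=-\frac2a\sum_kp_k\partial_ku+\big(\partial(p/a)\big)u .\tag{22}
$$
The equation $Tu=0$ is the known semiclassical transport equation, which includes the spin precession [16].

Since $p(x_0)\ne0$, equations for $T$ are locally ordinary differential equations along the lines of $p$. Choose $u_0$ nowhere zero with $Tu_0=0$, and solve $(Tu_n)\iota=-\partial(a^{-1}\partial u_{n-1})$ for $n=1,2$. Then
$$
\theta_{\rm app}=(u_0+\hbar u_1+\hbar^2u_2)e^{\iota S/\hbar}
$$
satisfies $(\hbar\nabla)^\nu\mathcal L\theta_{\rm app}=O(\hbar^4)$ for every multi-index $\nu$.

To remove this remainder we use the usual positive commutator argument. We claim that on a small ball $B_r$ centred at $x_0$, for small $\hbar$,
$$
\|v\|\le C\hbar^{-1}\|\mathcal Lv\|,\qquad v\in C_c^\infty(B_r),\tag{23}
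$$
in $L^2$ norms. In complex notation, set
$$
H_0=\pi^2-ab,\qquad y=x-x_0,\qquad \Lambda=\tfrac12(y\cdot\pi+\pi\cdot y),\qquad N^2=\|\pi v\|^2+\|v\|^2 .
$$
Direct calculation gives
$$
\frac i\hbar[H_0,\Lambda]=2\pi^2-\sum_j(\pi_jg_j+g_j\pi_j)+y\cdot\nabla(ab),\qquad g_j=\sum_ky_k(\partial_jA_k-\partial_kA_j).
$$
Also $\|\Lambda v\|\le C(r+\hbar)N$. Taking the expectation value in $v$, we get
$$
2\|\pi v\|^2\le CrN^2+C(r+\hbar)\hbar^{-1}\|H_0v\|N .
$$
Near $x_0$ we have $ab\ge\delta>0$, so $\delta\|v\|^2\le\|\pi v\|^2+\|H_0v\|N$. Finally, $a\mathcal L-H_0$ is $\hbar$ times an operator of first order in $\pi$ with bounded coefficients, so $\|H_0v\|\le C\|\mathcal Lv\|+C\hbar N$. These three inequalities give
$$
N^2\le C(r+\hbar)N^2+C\hbar^{-1}\|\mathcal Lv\|N,
$$
with $C$ independent of small $r$ and $\hbar$. Fixing $r$ small proves Eq. (23).

Since $\mathcal L$ is symmetric, Eq. (23) and the Hahn-Banach theorem give a solution of $\mathcal Lv=-\mathcal L\theta_{\rm app}$ on $B_r$ with $\|v\|=O(\hbar^3)$. Interior elliptic estimates on balls of radius $\hbar$ then give $(\hbar\nabla)^\nu v=O(\hbar^{3/2})$, uniformly on $B_{r/2}$. Adding $v$ to $\theta_{\rm app}$, we obtain an exact solution with
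$$
\tilde\theta=u_0e^{\iota S/\hbar}+O(\hbar),\qquad \tilde\phi=a^{-1}p\,u_0\,\iota\,e^{\iota S/\hbar}+O(\hbar).
$$
Neither component vanishes when $\hbar$ is small.

The operator $T$ commutes with right multiplication by constants. We may therefore repeat the construction with $u_0\jmath$ in place of $u_0$, and call the result $\psi$. The ratios (16) are then those of Eq. (21).

Each of the four components $\chi$ satisfies $D_k\chi=p_k\chi\iota+O(\hbar)$. By Eq. (6),
$$
D_kw=p_k(w\iota-\iota w)+O(\hbar)=2p_kw\iota+O(\hbar),
$$
and likewise for $z$. Since $z-w=-2w+O(\hbar)$, Eq. (10) gives $\Pi^\pm_k=p_k\iota+O(\hbar)$. Hence $L_\pm\xi=p\,\xi\iota+O(\hbar)$ and $L_-L_+=|p|^2+O(\hbar)$. ∎

The spinors $u_0$ and $u_0\jmath$ have opposite spins. The two spin projections thus appear in this limit as the two solutions whose ratio is taken, and this ratio carries the phase $2S/\hbar$ even in a magnetic field.

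## 4- Conclusion

We have extended the equations of [3] and their solution from one dimension to three, for arbitrary smooth static electromagnetic fields. The QSHJE consists of the first-order equation (9), or (11), and the transport equations (13). It is Möbius-covariant, closes on the two actions at regular points, and has the general solution (16).

Every stationary state has global solutions. This includes all bound states of the Coulomb problem, and of non-separable problems such as an electron in the field of several fixed nuclei and an external magnetic field. The different companions of one state play the role of Floyd's microstates. Under the hypothesis of Proposition 2(iv), a generic companion gives actions that determine the state up to a real factor.

The three propositions use only that $a$ and $b$ are smooth real functions, with the sign conditions stated in Proposition 3. They therefore also allow a Lorentz scalar potential. With $a=2m_0$ and $b=E'-V$, where $E'$ is the non-relativistic energy, Eq. (4) is the Lévy-Leblond form [17] of the Pauli equation. The same results then hold for a non-relativistic particle of spin 1/2.

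Two limitations remain. In three dimensions the equations for $w$ and $z$ stay coupled, and the polarization must be kept at non-regular points. We have also not derived a quantization rule from these equations.
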